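\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}

\title{A dichotomy for large slices through product carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F=X\times Y$ be a product Bedford--McMullen carpet with coprime exponents and dimension $s>1$. We prove that one of two extremes occurs. Either, for \emph{every} positive slope, the projection of $F$ has positive length and almost every non-empty slice has Hausdorff dimension $s-1$; or, for a residual set of positive slopes, the projection is null and all slices have boundedly many points. With the digits normalized, the first case occurs exactly when $bY-aX$ covers $\R/\Z$ for all positive integers $a,b$. This determines when the Shmerkin--Wu slicing bound for such carpets is attained in every direction. We also answer two questions of Algom and Wu.
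\end{abstract}

\section{Introduction}

Write $\ell_{u,t}$ for the line $y=ux+t$ and put $\pi_u(x,y)=y-ux$, so that $\ell_{u,t}$ meets a set $F$ exactly when $t\in\pi_uF$. If $F\subset\R^2$ is compact, with positive and finite Hausdorff measure in dimension $s>1$, Marstrand \cite{Mar} proved that for almost every slope $u$,
\begin{equation}\label{eq:mar}
\dim_H F\cap\ell_{u,t}=s-1\quad\text{for a set of $t$ of positive Lebesgue measure.}
\end{equation}
We determine, for products of Cantor sets in coprime bases, when \eqref{eq:mar} has no exceptional slopes.

The Bedford--McMullen carpet with exponents $m>n\ge2$ and digit set $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$ is
$$F=\Big\{\sum_{j\ge1}(x_jm^{-j},\,y_jn^{-j}):\ (x_j,y_j)\in D\Big\}.$$
Its slices obey an upper bound with no exceptions. Let $\dim^*\ge\dim_H$ denote Furstenberg's star dimension, that is, the Assouad dimension.

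\begin{thmA}[\cite{Sh19,Wu,Al}]
If $\log m/\log n\notin\mathbb Q$, then $\dim^*F\cap\ell_{u,t}\le\max\{\dim^*F-1,0\}$ for all $u\ne0$ and all $t$.
\end{thmA}

The product case, due to Shmerkin and to Wu, settled Furstenberg's slicing conjecture; the general case is due to Algom. Shmerkin \cite[Section 8]{Sh19} raised the dual problem of finding many large slices in a prescribed direction. Algom and Wu \cite{AW} showed that if $D$ contains a full column, then every small slope admits a slice of star dimension $\dim^*F-1$. They asked whether it is enough that $D$ has no empty row, or even that $\dim^*F\ge1$.

For products of dimension greater than $1$ with $\log m/\log n\notin\mathbb Q$, the projection $\pi_uF$ has dimension $1$ for every $u\neq0$ \cite{PS}, and positive length outside a zero-dimensional set of $u$ \cite{SS}. However, Nazarov, Peres and Shmerkin \cite{NPS} found that the natural measure can have singular projections. For self-similar sets with dense rotations, Falconer and Jin \cite{FJ} obtained large slices outside a zero-dimensional set of directions. Recently Jin and Sahlsten \cite{JS} proved \eqref{eq:mar} for all $u\ne0$ for products of self-similar sets with a Diophantine condition on the contraction ratios. As they note, their hypotheses exclude every pair of homogeneous systems. Jiang and Xi \cite{JX} treat carpets with $m=n$ at algebraic irrational slopes.

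Let $D=A\times B$, so that $F=X\times Y$ and $s:=\dim_HF=\dim^*F$. Suppose $s>1$. Translating $A$ or $B$, or dividing it by a common factor, only multiplies all slopes by a positive constant. So we may assume that $F$ is \emph{normalized}:
$$0\in A\cap B,\qquad \gcd A=\gcd B=1.$$
Write $|\cdot|$ for Lebesgue measure. Call $u$ a \emph{Marstrand slope} if $|\pi_uF|>0$ and
$$\dim_HF\cap\ell_{u,t}=\dim^*F\cap\ell_{u,t}=s-1\quad\text{for almost every }t\in\pi_uF.$$

\begin{theorem}\label{main}
Let $F=X\times Y$ be a normalized product carpet with coprime exponents and dimension $s>1$. Consider the condition
\begin{equation}\label{C}
bY-aX+\Z=\R\quad\text{for all positive integers }a,b.\tag{C}
\end{equation}
\begin{enumerate}
\item If \eqref{C} holds, then every $u>0$ is a Marstrand slope.
\item If \eqref{C} fails, then there are $N\in\mathbb N$ and a residual set of $u>0$ for which $|\pi_uF|=0$ and $\#(F\cap\ell_{u,t})\le N$ for every $t$.
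\end{enumerate}
\end{theorem}

Negative slopes are covered by reflecting $X$. The theorem is a local--global principle: the only obstruction to Marstrand's theorem is a closed geodesic of the torus that misses $F$. In particular, if each positive slope admits one infinite slice, then each admits a positive measure set of slices of dimension $s-1$. For consecutive digits the criterion is explicit.

\begin{Corollary}\label{cor}
In Theorem \ref{main}, let $A=\{0,\dots,k\}$ and $B=\{0,\dots,l\}$. The first case occurs if and only if $\frac{k}{m-1}+\frac{l}{n-1}\ge1$.
\end{Corollary}

Thus the second case occurs in dimensions arbitrarily close to $2$, and for the product of the middle-half and middle-third Cantor sets. So the second question of Algom and Wu has a negative answer. Their first question has a positive answer, by an elementary argument.

\begin{Proposition}\label{rows}
Let $F$ be any Bedford--McMullen carpet with no empty row. For every $u$ we have $|\pi_uF|>0$, and $\dim^*F\cap\ell_{u,t}=\dim^*F-1$ for almost every $t\in\pi_uF$.
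\end{Proposition}

When \eqref{C} fails, our proof confines the exceptional slopes to an explicit set that does not depend on the digits. The height of a reduced fraction $v/w$ is $\max\{|v|,|w|\}$.

\begin{theorem}\label{dio}
Let $F$ be a normalized product carpet with $\log m/\log n\notin\mathbb Q$ and $s>1$, and let $u>0$. Suppose there is $Q_0$ such that, for all $H,W\ge4$, all rational $\varrho$ of height at most $H$ and all integers $|j|,|j'|\le W$, the number $|u\varrho m^jn^{j'}-1|$ is either zero or at least $2^{-(\log H\log W)^{Q_0}}$. Then $u$ is a Marstrand slope.
\end{theorem}

Algebraic slopes satisfy this hypothesis by \cite{BW}. We do not obtain a dichotomy for non-product carpets, or for exponents with a common factor.

Let us outline the proof of Theorem \ref{main}. Part (2) is short. It combines a theorem on dense dilations with the coincidences $m^k\approx n^l$. These coincidences were exploited in \cite{NPS}, and also play a role in Erd\H{o}s' problem on sums of distinct powers of $3$ and $4$ (see \cite{HM}).

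For Part (1) we bound the measure lost between the $2^{-i}$- and $2^{-i-1}$-neighbourhoods of $\pi_uF$. As in \cite{Sh14}, we reserve sparse sets of digits for smoothing, but here they have no uniform Fourier decay. Our substitute is a concentration inequality, Claim \ref{flat}. It comes from iterating the $L^p$-improving property of Cantor measures \cite{Ob,Ch} and applying a John--Nirenberg argument. It says that the reserved digits act like an essential component in additive number theory: adding them to a set of very small density gives almost all of a union of long intervals.

Starting from an Erd\H{o}s--Kahane count, two applications of this inequality give an iterated-logarithm lower bound for the neighbourhoods of $\pi_uF$, for every slope. The inequality is unavailable at scales where the rescaled slope is extremely close to a rational. By Baker's theorem, used as in Stewart's work \cite{St}, these scales form one short cluster in each long range. If the cluster cannot be crossed directly, the earlier digits lie almost on a lattice. We show that they fill almost all of a large piece of that lattice, and \eqref{C} then covers the gaps between lattice points.

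\section{On the proof of Theorem \ref{main}}

\subsection{Digit sums and covering numbers}

Until Section \ref{sec:cross} we assume only that $F$ is a normalized product carpet with $s>1$ and $\log m/\log n\notin\mathbb Q$. Logarithms are in base $2$, and $\|x\|$ is the distance from $x$ to $\Z$. We write $E^{(b)}$ for the closed $2^{-b}$-neighbourhood of $E$, and $\phi_b=2^b1_{[0,2^{-b}]}$. For $b'\le b$,
\begin{equation}\label{eq:phi}
|\hat\phi_b(\xi)-\hat\phi_{b'}(\xi)|\le C\min\{2^{-b'}|\xi|,\ 2^b/|\xi|\}.
\end{equation}
Fix integers $q,r$ with $r+7\le q$ and $sr/q>1$. Put $M=m^q$ and $M'=n^q$. Unless stated otherwise, constants $c,C>0$ and the meaning of ``large'' and ``small'' depend only on $F,q,r$.

A \emph{system} is a pair $(\alpha,\alpha')$ of non-zero reals. Its \emph{places} are of two kinds: the numbers $\alpha m^{-j}$, with digit set $A$, and the numbers $\alpha'n^{-j}$, with digit set $B$, where $j\in\Z$. Such a place $p$ has \emph{time} $-\log|p|$ and \emph{class} $j\bmod q$. Multiplying a system by $2^a$ subtracts $a$ from all times. Our estimates are uniform over systems, so we may move the origin of time freely.

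For a set $\cP$ of places, let $S_\cP[a,b)$ be the set of sums $\sum d_pp$, where $p$ runs over the places of $\cP$ with time in $[a,b)$ and $d_p$ is a digit for $p$. Let $\mu_\cP[a,b)$ be the law of this sum for independent uniform digits. The set $S_\cP[a,b)$ lies in $[-C_02^{-a},C_02^{-a}]$, where $C_0=m+n$. Since $0$ is a digit, it grows with $\cP$ and with the interval.

For $0\le k\le7$, let $\cP_k$ consist of the classes $1-r,\dots,k$, and write $S_k,\mu_k$ for the corresponding sets and laws. For $1\le k\le 7$, write $\beta_k[a,b)$ for the law given by class $k$ alone.

For integral $b-a\geq 0$, define the \emph{deficiency} $\Delta_k[a,b]=b-a-\log N$, where $N$ is the largest size of a $4C_02^{-b}$-separated subset of $S_k[a,b)$. Then
\begin{equation}\label{eq:def}
0\le\Delta_k[a,b]\le b-a,\qquad 2^a\,|S_k[a,\infty)^{(b)}|\asymp2^{-\Delta_k[a,b]}.
\end{equation}
Adding extremal sets for consecutive time intervals gives a separated set with no repetitions. Hence $\Delta_k$ is subadditive. It decreases with $k$. Let $\Delta_k(W)$ be its supremum over all systems and all intervals of length at most $W$.

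\subsection{Resonant scales}

We use the following case of Baker's theorem.

\begin{theorem}[\cite{BW}]\label{baker}
Let $H,W\ge2$, let $\varrho$ be rational of height at most $H$, and let $|j|,|j'|\le W$ be integers. If $\varrho m^jn^{j'}\ne1$, then $|\varrho m^jn^{j'}-1|\ge2^{-C\log H\log W}$.
\end{theorem}

For real $i$, let $p_i,p_i'$ be the last places of the two kinds with time less than $i$. A \emph{scale} is a number $L\in\{1,2,4,\dots\}$. It is \emph{resonant at $i$} if there is a non-zero $(v,w)\in\Z^2$ with
$$|v|,|w|\le2^{4L},\qquad|vp_i+wp_i'|\le2^{-i-10L}.$$
Otherwise it is \emph{free at $i$}. If $(v,w)$ and $(v',w')$ witness the resonance of $L$ and $2L$, then
$$|vw'-v'w|\,|p_i|\le(2^{-2L}+2^{-16L})2^{-i}<|p_i|,$$
so they are proportional. Therefore, if all scales from $L$ to $L'$ are resonant at $i$, there are coprime non-zero integers $v,w$ with
\begin{equation}\label{eq:run}
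|v|,|w|\le2^{4L},\qquad|vp_i+wp_i'|\le2^{-i-10L'}.
\end{equation}

From now on $W$ is large, $g$ is an integer, and
\begin{equation}\label{eq:par}
\Lambda=\log W,\qquad(\log\Lambda)^2\le g\le\Lambda,\qquad R=2^{g\lceil\log\Lambda\rceil^2}.
\end{equation}
A time $i$ is \emph{$g$-good} if at least $g$ scales in $[R^{1/4},R^{1/2}]$ are free at $i$.

\begin{Lemma}\label{cluster}
The times in $[0,W]$ that are not $g$-good lie in the interior of an interval of length $R$ with integer endpoints. We call this interval the \emph{cluster}.
\end{Lemma}

\begin{proof}
Let $i,i'$ be two such times. Fewer than $2g$ scales in $[R^{1/4},R^{1/2}]$ are free at one of them. So some run of scales from $L$ to $L'\ge\Lambda^2L$ in this range is resonant at both. Dividing the two approximations given by \eqref{eq:run}, we get $|\varrho m^jn^{j'}-1|\le2^{2-10L'}$. Here $\varrho$ has height at most $2^{8L}$, $|j|,|j'|\le CW$, and $|i-i'|\le C(|j|+1)$. Theorem \ref{baker} forces $m^jn^{j'}=1/\varrho$. Since $m,n$ are multiplicatively independent, comparing prime factorizations gives $|j|\le CL$. Hence $|i-i'|\le CR^{1/2}$.
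\end{proof}

\subsection{Smoothing by one class of digits}

Fix a class $1\le k\le7$. For a time $b$ and a large scale $L$, the \emph{block} $(b,L)$ consists of the places of class $k$ with time in $[b-14L,b-L)$. They have the form $M^lp$ for $0\le l<j$ and $M'^lp'$ for $0\le l<j'$, where
$$|p|\asymp|p'|\asymp2^{L-b},\qquad M^j\asymp M'^{j'}\asymp2^{13L}.$$
Let $\beta$ be the law of its digit sum. Let $\Gamma$ be the law of $vp+wp'$ for a uniform integer point $(v,w)\in[0,M^j)\times[0,M'^{j'})$. The block is \emph{regular} if $\Gamma(I)\le C2^{-14L}$ for all intervals $I$ of length $2^{-b}$. It \emph{damps} $\xi$ if $|\hat\beta(\xi)|\le1-c$. Here $C$ is fixed sufficiently large and $c$ sufficiently small.

Since $F$ is normalized, the law $\mu$ of any digit sum satisfies
\begin{equation}\label{eq:four}
|\hat\mu(\xi)|\le\exp\Big(-c\sum\nolimits_{\tilde p}\|\xi\tilde p\|^2\Big),
\end{equation}
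where $\tilde p$ runs over its places. If the block does not damp $\xi$, then $\|\xi M^lp\|<1/(2M)$ for all $l<j$, so these numbers grow by the factor $M$ at each step. The same applies to $p'$, and therefore
\begin{equation}\label{eq:nodamp}
\|\xi p\|,\ \|\xi p'\|\le C2^{-13L}.
\end{equation}

\begin{Lemma}\label{free}
If a large scale $L$ is free at $b$, then the block $(b,L)$ is regular and damps every $\xi$ with $2^{b-L}\le|\xi|\le2^{b+L}$.
\end{Lemma}

\begin{proof}
The ratios $p/p_b$ and $p'/p_b'$ are integers of order $2^L$. By Dirichlet's theorem there are coprime $d,d'$ with $1\le d\le2^{12L}$ and $|dp-d'p'|\le2^{-12L}|p'|$. Since $L$ is free, $d\ge c2^{3L}$. Modulo $p'$, any $d$ consecutive multiples of $p$ lie within $|p'|/d$ of distinct points of a grid of spacing $|p'|/d\le2^{-b}$. So $vp\in I+p'\Z$ for a proportion at most $C2^{-L}$ of the values of $v$. For each of them at most one $w$ gives $vp+wp'\in I$. This proves regularity.

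Suppose $\xi$ in the stated range is not damped. The integers $w,v$ nearest to $\xi p,\xi p'$ are non-zero and $O(2^{2L})$. By \eqref{eq:nodamp}, $|vp-wp'|\le C2^{-b-12L}$. This makes $L$ resonant, a contradiction.
\end{proof}

The next lemma is a standard form of the $L^p$-improving property. Norms on finite groups use the uniform probability measure.

\begin{Lemma}\label{hyper}
There is $\lambda>1$ with the following property. For any $j,j'$, let $\tilde\beta$ be the law of $(\sum_{l<j}x_lM^l,\sum_{l<j'}y_lM'^l)$ on $\Z_{M^j}\times\Z_{M'^{j'}}$, where $x_l\in A$ and $y_l\in B$ are independent and uniform. Then $\|\tilde\beta*G\|_{2\lambda}\le\|G\|_2$ for all real $G$.
\end{Lemma}

\begin{proof}
For a single digit on $\Z_M$, the non-trivial Fourier coefficients have modulus at most some $\theta<1$. For $x\in\R$, $\sigma\ge2$ and $Z$ of mean zero, we have $\|x+Z\|_\sigma^2\le x^2+(\sigma-1)\|Z\|_\sigma^2$ \cite{Rio}. Write $G=x+G_0$ with $G_0$ of mean zero. Then, for $\sigma>2$ close to $2$,
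$$\|\tilde\beta*G\|_\sigma^2\le x^2+(\sigma-1)M^{1-2/\sigma}\theta^2\|G_0\|_2^2\le\|G\|_2^2.$$
The same holds on $\Z_{M'}$. Put $\lambda=\sigma/2$.

Suppose the inequality holds for a measure $\nu_1$ on a subgroup $H$, and for the image of a measure $\nu_2$ on the quotient by $H$. Put $\bar G(z)=\|G\|_{L^2(z+H)}$. Minkowski's inequality gives $\|\nu_2*\nu_1*G\|_{L^\sigma(z+H)}\le(\nu_2*\bar G)(z)$. Taking the $L^\sigma$ norm on the quotient proves the inequality for $\nu_2*\nu_1$. Now add the digits one at a time.
\end{proof}

\begin{Definition}
A probability measure $\beta$ is \emph{$\eps$-flat on $[b',b]$} if, for every Borel $h:\R\to[-1,1]$ and every unit interval $U$,
$$\big|\{x\in U:\ |h*\beta*(\phi_b-\phi_{b'})(x)|>\eps\}\big|\le e^{-1/\eps}.$$
\end{Definition}

Flatness persists if $\eps$ is increased or if $\beta$ is convolved with a probability measure. A measure that is $\eps$-flat on two adjacent intervals is $2\eps$-flat on their union.

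We use the norms $\|f\|_{\sigma,a}=\sup_x(2^a\int_x^{x+2^{-a}}|f|^\sigma)^{1/\sigma}$. They do not increase when $a$ is lowered by an integer. If $|h|\le1$ and $\psi\in L^1$ is supported in $[-C2^{-a},C2^{-a}]$, then localizing $h$ and applying Plancherel's theorem gives
\begin{equation}\label{eq:L2}
\|h*\psi\|_{2,a}\le C\sup|\hat\psi|.
\end{equation}

\begin{Claim}\label{chunk}
Let $b'\le b$ and let $g'$ be large. Suppose that, for at least $g'$ scales $L\in[b-b',b/14]$, the block $(b,L)$ is regular and damps every $\xi$ with $|\hat\phi_b(\xi)-\hat\phi_{b'}(\xi)|\ge2^{-g'}$. Then $\beta_k[0,b')$ is $2^{-cg'}$-flat on $[b',b]$.
\end{Claim}

\begin{proof}
For continuous $f$ put $f^*(x)=\max_{|y-x|\le2^{-b}}|f(y)|$. We first show that if $\beta$ is the law of a regular block $(b,L)$, $a=b-14L$ and $\sigma\ge2$, then
\begin{equation}\label{eq:step}
\|(f*\beta)^*\|_{\lambda\sigma,a}\le C^{1/\sigma}\|f^*\|_{\sigma,a}.
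\end{equation}
Let $f_1=(f^*)^{\sigma/2}$. Then $f_1(x)^2$ is at most twice the average of $f_1^2$ over $[x-2^{1-b},x+2^{1-b}]$. By regularity, $\int f_1(z+y)^2\,d\Gamma(y)\le C\|f_1\|_{2,a}^2$ for every $z$. Fix $z$, and for $(v,w)\in[0,M^j)\times[0,M'^{j'})$ set
$$G(v,w)=\sum_{\iota,\iota'\in\{0,1\}}f_1\big(z+(v-\iota M^j)p+(w-\iota'M'^{j'})p'\big).$$
Then $(f_1*\beta)(z+vp+wp')\le(\tilde\beta*G)(v,w)$, so Lemma \ref{hyper} gives
$$\int(f_1*\beta)(z+y)^{2\lambda}\,d\Gamma(y)\le C\|f_1\|_{2,a}^{2\lambda}.$$
Averaging over $z$ in an interval of length $C2^{-a}$ gives $\|f_1*\beta\|_{2\lambda,a}\le C\|f_1\|_{2,a}$. By Jensen's inequality $((f*\beta)^*)^{\sigma/2}\le f_1*\beta$, and \eqref{eq:step} follows.

Taking every fourth scale, we select $2g''$ disjoint blocks, with $g''\ge g'/10$. All lie in $[0,b')$. Let $f$ be the convolution of $h*(\phi_b-\phi_{b'})$ with the laws of the $g''$ latest blocks, and let $a$ be the starting time of the earliest of these. By damping and \eqref{eq:L2}, $\|f\|_{2,a}\le C2^{-cg'}$. Since $|f|\le2$ and $f$ is $2^{b+2}$-Lipschitz,
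$$f^*(x)^3\le C2^b\int_{|y-x|\le2^{1-b}}f(y)^2\,dy.$$
Hence $\|f^*\|_{3,a}\le C2^{-cg'}$. Apply \eqref{eq:step} to the other $g''$ blocks, from the latest to the earliest. The factors $C^{1/\sigma}$ have bounded product. So the resulting function has $L^\sigma$ norm at most $C2^{-cg'}$ on each unit interval, with $\sigma=3\lambda^{g''}$. By Markov's inequality, its modulus exceeds $e$ times this bound on a set of measure at most $e^{-\sigma}$.
\end{proof}

Claim \ref{chunk} needs a past that is much longer than the interval $[b',b]$. The next claim removes this restriction.

\begin{Claim}\label{flat}
There is $c_0\in(0,1)$ such that the following holds for parameters as in \eqref{eq:par}. If $T\in[2R,W]$ is an integer and all times in $[R,T]$ are $g$-good, then $\beta_k[0,T)$ is $2^{-c_0g}$-flat on $[R,T]$.
\end{Claim}

\begin{proof}
Put $f_i=h*\beta_k[0,T)*\phi_i$, and let $\eps=2^{-cg}$ with $c$ small. Only scales in $[R^{1/4},R^{1/2}]$ are considered here. For an integer $j\in[R+g,T]$, let $i(j)$ be the largest integer $i\in[j,T]$ at which fewer than $g/2$ free scales are at most $(i-j)/14$. Note that $i=j$ qualifies.

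At the time $i(j)$, at least $g/2-5$ free scales are at least $2(i(j)-j)$. They are also at least $R^{1/4}\ge8g$. By \eqref{eq:phi}, Lemma \ref{free} and Claim \ref{chunk}, our measure is $\eps$-flat on $[j-g,i(j)]$. Translating $h$, we may take $U=[0,1)$. Then
$$\Omega=\bigcup_j\{x\in U:|f_{i(j)}(x)-f_{j-g}(x)|>\eps\}\quad\text{satisfies}\quad|\Omega|\le We^{-1/\eps}.$$

Suppose $|\hat\phi_T(\xi)-\hat\phi_{i(j)}(\xi)|\ge2^{-g}$. By \eqref{eq:phi}, $\log|\xi|$ is within $2g$ of an integer $i\in(i(j),T]$. By maximality of $i(j)$, at least $g/2$ scales free at $i$ have their blocks in $[j,T)$. At least $g/8$ of these blocks are disjoint, and each damps $\xi$. So \eqref{eq:L2} gives
$$\|f_T-f_{i(j)}\|_{2,j}\le\eps.$$

Call a dyadic interval $I\subseteq U$ \emph{bad} if $|\Omega\cap I|>\eps^2|I|$. The union of the bad intervals has measure at most $\eps^{-2}|\Omega|$. Let $I$ have generation $j'\ge R+g$ and not be bad, and put $j=\min\{j',T\}$. By the two estimates above, the average of $|f_T-f_{j-g}|$ over $I$ is $O(\eps)$. Moreover $f_{j-g}$ oscillates by at most $2^{1-g}$ on $I$. Writing $m_I$ for the mean of $f_T$ on $I$, we obtain
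$$\frac1{|I|}\int_I|f_T-m_I|\le C'\eps.$$
If $j'=R+g$, we also get $|m_I-f_R|\le C'\eps$ on $I$.

Now run the John--Nirenberg argument. Start with the intervals of generation $R+g$ that are not bad. In each such $I$, select the maximal dyadic $I'\subset I$ on which the average of $|f_T-m_I|$ exceeds $2C'\eps$. They have total length at most $|I|/2$ and satisfy $|m_{I'}-m_I|\le4C'\eps$. Outside them $|f_T-m_I|\le2C'\eps$. Discard the bad ones and repeat inside the others, for $N=\lceil\eps^{-1/2}\rceil$ steps. We get $|f_T-f_R|\le5C'N\eps$ outside a set of measure $2^{-N}+\eps^{-2}We^{-1/\eps}$. Since $\eps^{-1/2}\ge\Lambda$, this gives $\eps^{1/3}$-flatness.
\end{proof}

\subsection{From smoothing to covering}

In this section $0\le k\le5$, $R$ is a large integer, and $\eps\ge2^{-R}$ is small.

\begin{Claim}\label{core}
Let $R\le b'\le b$ be integers and let $0<\eps'\le\eps$. Suppose that $\beta=\beta_{k+1}[0,b')$ and $\beta'=\beta_{k+2}[0,b')$ are both $\eps$-flat on $[R,b']$ and $\eps'$-flat on $[b',b]$, and that
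$$2^{\Delta_k[0,R]}\le\eps^{-1/2},\qquad\Delta_k[R,b']\le\eps^{-1/2},\qquad b-b'\le(\eps')^{-1/2}.$$
Then there is an open set $G\subset[-C,C]$, with $|G|\ge3\eps$ and components of length at least $2^{-2R}$, such that
$$\operatorname{dist}(x,S_{k+2}[0,b'))<(1-\eps)2^{-b}$$
for all $x\in G$ outside a set of measure $Ce^{-1/(2\eps)}$.
\end{Claim}

When $b=b'$ the hypotheses involving $\eps'$ are vacuous.

\begin{proof}
Let $\nu$ be uniform on the sum of extremal separated subsets of $S_k[0,R)$ and $S_k[R,b')$. Then
$$\nu*\phi_R\le\eps^{-1/2},\qquad\nu*\phi_{b'}\le e^{1/(4\eps)},\qquad\nu*\phi_b\le e^{1/(4\eps')}.$$
Suppose $\beta$ is $2\delta$-flat on $[i',i]$ and $f\le e^{1/(4\delta)}$ is a probability density on $[-C,C]$. Pairing with functions $|h|\le1$ gives
$$\|f*\beta*(\phi_i-\phi_{i'})\|_1\le2\delta+Ce^{-1/(4\delta)}.$$
Apply this to $\nu*\phi_b$ on $[b',b]$, and to $\nu*\phi_{b'}$ on $[R,b]$. It follows that $\nu*\beta*\phi_b*\phi_b$ is within $6\eps$ in $L^1$ of $\nu*\beta*\phi_R*\phi_{b'}\le\eps^{-1/2}$. So its support has measure at least $\eps^{1/2}/2$. Hence $E=\operatorname{supp}(\nu*\beta)+[0,2^{-b}]$ has $|E|\ge\eps^{1/2}/4$.

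Put $f_i=1_E*\beta'*\phi_i$. The function $f_R$ takes values in $[0,1]$, is supported in $[-C,C]$, and has integral $|E|$. Thus $|\{f_R>5\eps\}|\ge3\eps$. Let $G_0$ be the open $\eps2^{-R}$-neighbourhood of this set. Since $f_R$ is $2^R$-Lipschitz, $f_R>4\eps$ on $G_0$. By flatness, $f_b>2\eps$ on $G_0$ outside a set of measure $Ce^{-1/(2\eps)}$.

Finally, $1_E*\beta'$ is at most the indicator of $S_{k+2}[0,b')+[0,2^{-b}]$. So $f_b(x+2^{-b})\le2\eps$ whenever $x$ violates the asserted inequality. Take $G=G_0-2^{-b}$.
\end{proof}

Given a set $\cP$ of places, put $K=S_\cP[0,\infty)$. Call a time $a\ge0$ a \emph{source for $b$} if there is an open set $G\subset[-C2^{-a},C2^{-a}]$, with components of length at least $2^{-a-3R}$, such that
$$|G|\ge\eps2^{-a},\qquad|G\setminus S_\cP[a,\infty)^{(b)}|\le e^{-1/(3\eps)}2^{-a}.$$

\begin{Lemma}\label{por}
If $[0,i]$ contains at least $\eps^{-2}$ sources for $b$ that are $4R$-separated, then $|K^{(i)}\setminus K^{(b)}|\le\exp(-\eps^{-1/2})$.
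\end{Lemma}

\begin{proof}
Take such sources $a_1<\dots<a_J$, with $J=\lceil\eps^{-2}\rceil$, and their sets $G_j$. Let $E_j$ be a maximal $2^{-a_j}$-separated subset of $S_\cP[0,a_j)$. It has $O(2^{a_j})$ points, so $|(E_j+G_j)\setminus K^{(b)}|\le Ce^{-1/(3\eps)}$. It remains to bound the measure of $Z=K^{(i)}\setminus\bigcup_j(E_j+G_j)$.

Let $V_j$ be the $C'2^{-a_j}$-neighbourhood of $Z$, with $C'$ large. Every interval of radius $C'2^{-a_j}$ centred in $Z$ contains a set $x+G_j$ with $x\in E_j$. This set misses $Z$, so the middle thirds of its components miss $V_{j+1}$. Take a maximal disjoint family of such intervals. Their triples cover $V_j$, so $|V_{j+1}|\le(1-c\eps)|V_j|$. Thus $|Z|\le Ce^{-c/\eps}$.
\end{proof}

\begin{Proposition}\label{ext}
Take parameters as in \eqref{eq:par} and $\eps=2^{-c_0g}$. Let $b\in[2R^3,W]$ be an integer such that all times in $[b-2R^3,b]$ are $g$-good. Suppose that at least $R^2$ integers $a\in[b-2R^3,b-R^3]$ satisfy
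\begin{equation}\label{eq:hyp}
2^{\Delta_k[a,a+R]}\le\eps^{-1/2},\qquad\Delta_k[a+R,b]\le\eps^{-1/2}.
\end{equation}
If $\cP$ contains the places of $\cP_{k+2}$ with time at least $b-2R^3$, then
$$|K^{(b-1)}\setminus K^{(b)}|\le\exp(-\eps^{-1/2})\le W^{-2}.$$
Moreover, let $a_0,a_1\in[0,W]$ be integers with $a_1\ge a_0+2R^3$. If the hypotheses on $b$ hold for all integers $b\in[a_0+2R^3,a_1]$, and $\Delta_k[a_0,a_0+2R^3]\le\eps^{-1/2}$, then
\begin{equation}\label{eq:ext}
\Delta_{k+2}[a_0,a_1]\le\Delta_{k+2}[a_0,a_0+2R^3]+C.
\end{equation}
\end{Proposition}

\begin{proof}
Apply Claims \ref{flat} and \ref{core}, with $b'=b$ and the origin at $a$. They show that each of the given $a$ is a source for $b$. At least $R/4\ge\eps^{-2}$ of them are $4R$-separated, so Lemma \ref{por} gives the first assertion. For the second, move the origin to $a_0$ and sum over $b$. The total loss is at most $W\exp(-\eps^{-1/2})$. By \eqref{eq:def} the initial measure is at least $c2^{-\eps^{-1/2}}$, which is more than twice this loss.
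\end{proof}

\subsection{Bounding the deficiency}

We begin with an $L^2$ inequality in the spirit of \cite{NPS}. For fixed $k$ put
$$I_i=\|\mu_k[0,\infty)*\phi_i\|_2^2,\qquad\psi_i=\phi_{i+1}-\phi_i,\qquad J(i,l)=2^{l-i}\|\mu_k[i-l,\infty)*\psi_i\|_2^2.$$
The functions $\phi_i$ and $\psi_i$ are the half sum and half difference of $\phi_{i+1}$ and a translate of it. Hence $I_{i+1}=I_i+\|\mu_k[0,\infty)*\psi_i\|_2^2\le2I_i$. Also $I_0\le1$.

Let $a=i-l\ge0$. Two independent samples of $\mu_k[0,a)$ are $O(2^{-a})$ apart with probability $O(2^{-a}I_a)$. Writing $\mu_k[0,\infty)=\mu_k[0,a)*\mu_k[a,\infty)$ and expanding the square, we get
\begin{equation}\label{eq:gron}
I_{i+1}\le(1+CJ(i,l))\,I_i.
\end{equation}

\begin{Lemma}\label{first}
There is $\gamma\in(0,1/10)$ such that $\|\mu_0[0,\infty)*\phi_L\|_2^2\le2^{L^{1-7\gamma}}$ for all large integers $L$.
\end{Lemma}

\begin{proof}
Rescaled by $2^a$, the measure $\mu_0[a,\infty)$ is the law of $vx+v'y$, where $v=2^ap_a$, $v'=2^ap_a'$, and $(x,y)$ has one of at most $q^2$ laws $\rho\times\rho'$. Put $\omega(x)=\min\{|x|,1/|x|\}$ and $\kappa_a=|v'/v|\in[1/m,n]$. By \eqref{eq:phi}, $J(a+l,l)\le C\Phi(\kappa_a)$, where
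$$\Phi(\kappa)=\sum_{\rho,\rho'}\int|\hat\rho(\xi)\hat\rho'(\kappa\xi)|^2\,\omega(2^{-l}\xi)^2\,d\xi.$$
Each $\rho\times\rho'$ is Ahlfors regular of dimension $sr/q>1$, so it has finite $(1+c)$-energy. Using $\omega(x)^2\le|x|^c$ and the Fourier formula for energy, we get $\int_{1/m}^n\Phi\le C2^{-cl}$. Since $\hat\rho'$ is bounded and Lipschitz, $|\Phi(\kappa)-\Phi(\kappa')|\le C2^{3l/2}|\kappa-\kappa'|^{1/2}$.

Modulo $1$, the numbers $\log_n\kappa_a$ follow an orbit of the rotation by $\theta=\log m/\log n$, with boundedly many repetitions. There is a reduced fraction $d'/d$ with $d\le L$ and $|\theta-d'/d|\le1/(dL)$. Theorem \ref{baker} gives $d\ge L^c$. So an interval of length $1/d$ contains $\kappa_a$ for $O(L/d)$ integers $a\in[0,L]$. With $l=\lfloor\frac14\log d\rfloor$ we obtain
$$\sum_{a=0}^L\Phi(\kappa_a)\le CL\big(2^{-cl}+2^{3l/2}d^{-1/2}\big)\le L^{1-c}.$$
Now apply \eqref{eq:gron}, starting from $I_l\le2^l$.
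\end{proof}

In the rest of this section, intervals have integer endpoints and lie in $[0,W]$. The next proof uses the Erd\H{o}s--Kahane argument (see \cite{PSS}).

\begin{Lemma}\label{EK}
For each system there is a set $\mathcal H_0$ of at most $2^{\Lambda^{1-2\gamma}}$ integers such that $\Delta_1[a,b]\le\Lambda^{1-6\gamma}$ whenever $[a,b]$ avoids $\mathcal H_0$ and $b-a\le2^{\Lambda^{1-3\gamma}}$.
\end{Lemma}

\begin{proof}
Let $L=\lceil C'\Lambda\rceil$ with $C'$ large, and let $l=3\Lambda^{1-3\gamma}$. Put an integer $i\in[0,W]$ in $\mathcal H_0$ if the Fourier transform of $\beta_1[i-L,i)$ has modulus greater than $2^{-l}$ at some $\xi$ with $2^{i-l}\le|\xi|\le2^{i+l}$.

Fix such $i$ and $\xi$. Let $p,p'$ be the last places of class $1$ before time $i$, and let $z_j$ be the integer nearest to $\xi M^jp$, for the places $M^jp$ with time in $[i-L,i)$. Then $|z_0|\le C2^l$ and $|z_{j+1}-Mz_j|\le M$. By \eqref{eq:four}, $z_{j+1}=Mz_j$ for all but $Cl$ indices. There are at most $2^{Cl\log L}$ such sequences, and each determines $\xi p$ up to $C2^{-L}$. The same holds for $\xi p'$. So $p/p'$ lies in one of $2^{Cl\log L}$ intervals of length $C2^{l-L}$. By Theorem \ref{baker}, distinct values of $p/p'$ are $W^{-C}$-separated, and each value comes from $O(1)$ integers $i$. For large $C'$ this gives $\#\mathcal H_0\le2^{Cl\log L}\le2^{\Lambda^{1-2\gamma}}$.

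Now take $k=1$ and $i\notin\mathcal H_0$. Move the origin to $i-L$ and write $\mu=\mu_0[0,\infty)$. Since $\|\mu*\phi_j\|_2^2$ at most doubles at each step, a dyadic decomposition and Lemma \ref{first} give
$$J(i,L)\le C2^{-l/2}\int|\hat\mu(\xi)|^2\omega(2^{-L}\xi)^{3/2}\,d\xi\le C2^{-l/2}\|\mu*\phi_L\|_2^2\le2^{-l/3}.$$
Finally, put the origin at $a$. Lemma \ref{first} for the first $L$ steps, and \eqref{eq:gron} for the rest, give $I_{b-a}\le C2^{L^{1-7\gamma}}$. The support of a probability density $f$ has measure at least $\|f\|_2^{-2}$, so \eqref{eq:def} completes the proof.
\end{proof}

\begin{Proposition}\label{loglog}
There is $C_1>0$ such that $\Delta_5(W)\le(\log\log W)^{C_1}$ for all large $W$.
\end{Proposition}

\begin{proof}
First take $k=1$ and $g=\lceil\Lambda^{1-5\gamma}\rceil$. Let $\mathcal H$ consist of $\mathcal H_0$ and the integers in the cluster. We have $2R^3\le2^{\Lambda^{1-3\gamma}}$, so Lemma \ref{EK} verifies the hypotheses of Proposition \ref{ext} on intervals avoiding $\mathcal H$. By \eqref{eq:ext},
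\begin{equation}\label{eq:round}
\Delta_3[a,b]\le\Lambda^{1-6\gamma}+C\quad\text{whenever $[a,b]$ avoids $\mathcal H$.}
\end{equation}
Subadditivity gives $\Delta_3(W)\le2^{2\Lambda^{1-2\gamma}}$.

Next take $k=3$ and $g=\lceil\Lambda^{1-\gamma}\rceil$, with the corresponding new $R$, $\eps$ and cluster. Then $\Delta_3(W)\le\eps^{-1/2}$ and $\#\mathcal H\le R$. At most $2R^2$ intervals $[a,a+R]$ meet $\mathcal H$, and all other $a$ satisfy \eqref{eq:hyp} by \eqref{eq:round}. So \eqref{eq:ext} applies on either side of the cluster, and
$$\Delta_5(W)\le3\Delta_5(2R^3)+C.$$
Since $\log\log(2R^3)\le(1-\gamma/2)\log\log W$, iteration gives the result.
\end{proof}

\subsection{Crossing a resonance}\label{sec:cross}

Coprimality and condition \eqref{C} enter only in Case 2 of the following proof.

\begin{Claim}\label{key}
Assume $\gcd(m,n)=1$ and \eqref{C}. For each system with $\alpha<0<\alpha'$ and each large power of two $W$, there is $b_W\in[W/4,W]$ with the following property. Suppose $\cP$ contains the places of $\cP_7$ with time at least $W/8$, and all places with time within $W^{1/2}$ of $b_W$. Then $K=S_\cP[0,\infty)$ satisfies
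$$|K^{(W/4)}\setminus K^{(W/2)}|\le\exp(-\Lambda^c).$$
\end{Claim}

\begin{proof}
Take $k=5$ and $g=\lceil(\log\Lambda)^{C_1+2}\rceil$. Let $b$ be the right endpoint of the cluster plus $2R^3$. By Propositions \ref{ext} and \ref{loglog}, $|K^{(i-1)}\setminus K^{(i)}|\le W^{-2}$ for all integers $i\in(W/4,W/2]$ outside $(b-R^4,b]$. If these two intervals are disjoint, any $b_W$ will do. Otherwise $W/4\le b\le3W/4$. We set $b_W=b$, and must bound $|K^{(b-R^4)}\setminus K^{(b)}|$.

Let $Q$ be a large integer constant, and put $\eps=\Lambda^{-c_1}$ with $c_1=c_1(Q)>0$ small. Since $\log R$ is bounded by a power of $\log\Lambda$, Proposition \ref{loglog} gives
\begin{equation}\label{eq:ok}
2^{\Delta_5(R)}\le\eps^{-1/2},\qquad\Delta_5(W)\le\eps^{-1/2}.
\end{equation}
All times in $[0,b-R^4]$ are $g$-good, and $2^{-c_0g}\le\eps/2$. By Lemma \ref{por}, it suffices to find $\eps^{-2}$ sources for $b$ in $[0,b-R^4]$ that are $4R$-separated.

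Let $L_0=2^{\lceil\sqrt\Lambda\rceil}$, so that $L_0\ge R^5$, and let $L_{j+1}=L_j^Q$. Consider the ranges $[L_j,L_{j+1})$ with $L_{j+1}\le W^{1/2}$. There are at least $\log\Lambda/(3\log Q)$ of them.

\medskip\noindent\textbf{Case 1: each range contains a scale that is free at $b$.}
Let $a\in[W/8,b-W^{2/3}]$ be an integer, and take it as the origin. Apply Claim \ref{flat} to the times $[a+R,b-R^4]$. Apply Lemma \ref{free} and Claim \ref{chunk} to the times $[b-R^4,b]$, with one free scale from each range. Together they show that classes $6$ and $7$ give $\eps$-flat measures on $[a+R,b]$. By \eqref{eq:ok} and Claim \ref{core} with $b'=b$, every such $a$ is a source.

\medskip\noindent\textbf{Case 2: in one of the ranges, say $[L,L^Q)$, all scales are resonant at $b$.}
By \eqref{eq:run} there are coprime positive integers $v,w\le2^{4L}$ with
\begin{equation}\label{eq:rel}
|vp_b+wp_b'|\le2^{-b-5L^Q}.
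\end{equation}

\emph{The lattice.} Since $m,n$ are coprime, $d=\gcd(m^jw,n^{j'}v)$ is the same for all $j,j'\ge4L$, and it divides $vw$. Put
$$\tau=d|p_b|/w=2^{-b_1},\qquad b'=b_1-L^2,\qquad\eta=\tau2^{-3L^Q}.$$
Then $|b_1-b|\le CL$. Let $p,p'$ be places of the two kinds with times in $[b-L^Q,b')$. They equal $m^jp_b$ and $n^{j'}p_b'$ with $j,j'\ge4L$. By \eqref{eq:rel} there are coprime positive integers $P,P'$ with
\begin{equation}\label{eq:lat}
p=-P\tau,\qquad|p'-P'\tau|\le2^{-b-4L^Q}.
\end{equation}
In particular, every digit sum over these times is within $\eta$ of $\tau\Z$.

\emph{Filling the lattice.} Consider a block $(b_1,L')$ with $L^2\le L'\le L^{Q-2}$. Its last places satisfy \eqref{eq:lat} with $P\asymp P'\asymp2^{L'}$. Since $P,P'$ are coprime, an integer has $O(2^{12L'})$ representations $w'P'-v'P$ with $0\le v',w'\le C2^{13L'}$. So the block is regular.

Let $g'=(Q-4)\log L$, and suppose $|\hat\phi_{b_1}(\xi)-\hat\phi_{b'}(\xi)|\ge2^{-g'}$. Then $|\xi\tau|\le C2^{g'}$ by \eqref{eq:phi}. If the block did not damp $\xi$, then \eqref{eq:nodamp} and \eqref{eq:lat} would give $\|P\xi\tau\|,\|P'\xi\tau\|\le C2^{-13L'}$. B\'ezout's identity would then give $\|\xi\tau\|\le C2^{-12L'}$. But $\phi_{b'}$ is the average of the translates of $\phi_{b_1}$ by $j\tau$, $0\le j<2^{L^2}$. Hence
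$$|\hat\phi_{b_1}(\xi)-\hat\phi_{b'}(\xi)|\le2\pi2^{L^2}\|\xi\tau\|<2^{-g'},$$
a contradiction.

Take as the origin any $a\in(b_1+\Z)\cap[b-L^Q,b-L^{Q-1}]$. The constant in Claim \ref{chunk} does not depend on $Q$. So if $Q$ is large enough, $\beta_6[a,b')$ and $\beta_7[a,b')$ are $L^{-4}$-flat on $[b',b_1]$. They are $\eps$-flat on $[a+R,b']$ by Claim \ref{flat}. Apply Claim \ref{core} with $\eps'=L^{-4}$, and return to the original units. We get an open set $G\subset[-C2^{-a},C2^{-a}]$, with $|G|\ge3\eps2^{-a}$ and components of length at least $2^{-a-2R}$. Outside a set of measure $Ce^{-1/(2\eps)}2^{-a}$, its points satisfy
\begin{equation}\label{eq:dist}
\operatorname{dist}(x,\Sigma)<(1-\eps)\tau,\qquad\text{where }\Sigma=S_7[a,b').
\end{equation}
Call $j\in\Z$ \emph{vacant} if $\operatorname{dist}(j\tau,\Sigma)>\eta$. Since $\Sigma$ lies within $\eta$ of $\tau\Z$, inequality \eqref{eq:dist} fails within $\eps\tau/2$ of $j\tau$ when $j$ is vacant. So at most $C\eps^{-1}e^{-1/(2\eps)}2^{-a}/\tau$ vacant $j$ have $[j\tau-\tau,j\tau+\tau]\subset G$.

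\emph{Covering the gaps.} The digit sums over all places with time at least $b'$ form the set $p_{b'}X+p'_{b'}Y$. Let $P,P'$ correspond to $p_{b'},p'_{b'}$ in \eqref{eq:lat}. By \eqref{C}, for each $x\in\R$ there is a largest integer $j(x)$ with
$$x-j(x)\tau\in\tau(P'Y-PX).$$
This function is Borel and satisfies $j(x+\tau)=j(x)+1$, so each of its level sets has measure $\tau$. Also $|x-j(x)\tau|\le C2^{-b'}$, which is much smaller than $2^{-a-2R}$.

Let $G'$ be the union of the open middle thirds of the components of $G$. Then $|G'|\ge\eps2^{-a}$, and
$$|\{x\in G':j(x)\text{ is vacant}\}|\le C\eps^{-1}e^{-1/(2\eps)}2^{-a}\le e^{-1/(3\eps)}2^{-a}.$$
Every other $x\in G'$ is within $2\eta$ of $\Sigma+p_{b'}X+p'_{b'}Y$. Since $\cP$ contains all places with time in $[b',b+W^{1/2}]$, such an $x$ lies in $S_\cP[a,\infty)^{(b)}$. Thus every such $a$ is a source.

In both cases there are enough sources for Lemma \ref{por}.
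\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{Part (1).} Fix $u>0$, and take the system $\alpha'=1/(1+u)$, $\alpha=-u\alpha'$. Let $\mathcal A$ be the set of places with index $j\ge1$. They have positive times, and $S_{\mathcal A}[0,\infty)=\alpha'\pi_uF$.

Let $W_0=2^{\Lambda_0}$, where the integer $\Lambda_0$ is large depending on $u$. Let $\cP$ consist of those places of $\mathcal A$ that belong to $\cP_7$, or have time at most $W_0$, or have time within $W^{1/2}$ of $b_W$ for some power of two $W\ge W_0$. The compact set $K=S_\cP[0,\infty)$ satisfies $K\subseteq\alpha'\pi_uF\subseteq K^{(W_0/4)}$. By Claim \ref{key} and Proposition \ref{loglog},
$$|K^{(W_0/4)}\setminus K|\le\sum_{\Lambda\ge\Lambda_0}\exp(-\Lambda^c),\qquad|K^{(W_0/4)}|\ge c(u)\,2^{-(\log\Lambda_0)^{C_1}}.$$
Hence $|\pi_uF|>0$, and $|K|\to\alpha'|\pi_uF|$ as $W_0\to\infty$.

The unused digits now produce large slices; compare the use of thinned subsets in \cite{FJ}. Let $\nu$ be the uniform product measure on assignments $\zeta$ of digits to $\mathcal A\setminus\cP$, and let $z(\zeta)$ be the digit sum of $\zeta$. The function
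$$f(t)=\nu\{\zeta:\ \alpha't-z(\zeta)\in K\}$$
is at most $1$, vanishes outside $\pi_uF$, and has integral $|K|/\alpha'$. So $|\{f>0\}|\ge|K|/\alpha'$.

Fix $t$ with $f(t)>0$. Each $\zeta$ counted by $f(t)$ extends to the digits of a point of $F\cap\ell_{u,t}$. For the points of $F$ in a set of diameter at most $2^{-i}$, there are only $O_u(1)$ choices of the digits with time less than $i$. The windows around the times $b_W$ have density zero. So each choice determines a cylinder of $\nu$-measure $2^{-(\sigma+o(1))i}$, where $\sigma=s(1-(r+7)/q)$. Any cover of the slice therefore induces a cover, by such cylinders, of a set of $\nu$-measure $f(t)$. This gives $\dim_HF\cap\ell_{u,t}\ge\sigma$.

Letting $W_0\to\infty$, we get this bound for almost every $t\in\pi_uF$. Now let $q\to\infty$ with $r=\lfloor q/s\rfloor+1$, so that $\sigma\to s-1$. Theorem A gives the matching upper bound.

\medskip\noindent\textbf{Part (2).} Suppose that $bY-aX$ does not cover $\R/\Z$. Being compact, it misses an open arc $O$. Fix an integer $\theta\ge0$. For positive integers $k,l$ put $T=bn^l+\theta$ and $u=am^k/T$. These slopes are dense in $(0,\infty)$, even if $l$ is required to be large. For $(x,y)\in F$,
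\begin{equation}\label{eq:neg}
T\pi_u(x,y)-\theta y=bn^ly-am^kx\in bY-aX+\Z.
\end{equation}
Hence, for all $u'$ close enough to $u$ and all $t$, the set $\{\theta y:(x,y)\in F\cap\ell_{u',t}\}$ misses an arc of length $|O|/2$ modulo $1$. By Baire's theorem, a residual set of slopes has this property for every $\theta$ at once. By \cite{BP,AP} there is $N$, depending only on $|O|$, such that every subset of $\R/\Z$ with at least $N$ points has a positive integer dilate meeting all arcs of length $|O|/2$. So for these slopes every slice has at most $N$ points.

The function $u\mapsto|\pi_uF|$ is upper semicontinuous, so it is continuous at a residual set of points $u_0$. Approximate such a $u_0$ by slopes $u$ as above, with $\theta=0$ and $T\to\infty$. For any fixed $i$, \eqref{eq:neg} shows that eventually
$$\pi_uF\subseteq(\pi_{u_0}F)^{(i)}\cap\{t:Tt\notin O\bmod1\}.$$
Letting $T\to\infty$ and then $i\to\infty$ gives $|\pi_{u_0}F|\le(1-|O|)|\pi_{u_0}F|$. So $|\pi_{u_0}F|=0$. \qed

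\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\kappa=\frac k{m-1}+\frac l{n-1}$. The set $Y-X$ has diameter $\kappa$, so \eqref{C} fails if $\kappa<1$. Suppose $\kappa\ge1$. Since $X$ is symmetric, $bY-aX$ is a translate of $aX+bY$. This is the set of subsums of the series with terms $am^{-j}$, each taken $k$ times, and $bn^{-j}$, each taken $l$ times, where $j\ge1$. For every $0<x\le1$, the terms smaller than $x$ add up to at least $\kappa x\ge x$. So the greedy algorithm, applied to the terms smaller than $1$, represents every point of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rows}]
Choose a digit $(x(j),j)\in D$ in each row. For $y=\sum y_in^{-i}\in[0,1)$ put $f_k(y)=\sum_{i\le k}x(y_i)m^{-i}$. The jumps of this step function have total size at most $\sum_in^im^{1-i}\le C$. So the range of $y-uf_k(y)$ omits at most $C|u|$ of the measure of $[0,1]$. This range lies within $|u|m^{-k}$ of $\pi_uF$. Letting $k\to\infty$ gives $|[0,1]\setminus\pi_uF|\le C|u|$.

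Fix a row with the largest number $N$ of digits, so that $\dim^*F=1+\log N/\log m$ by \cite{Mac}. Given $l$ and a cylinder of generation $k$, consider its $N^l$ subcylinders whose next $l$ digits lie in that row. Their projections are translates of $n^{-k-l}\pi_{u(n/m)^{k+l}}F$, by amounts differing by at most $|u|m^{-k}$. For large $k$, the intersection of these projections has measure at least
$$n^{-k-l}-C|u|N^lm^{-k}\ge n^{-k-l}/2.$$
Thus $|\pi_uF|>0$. By the Lebesgue density theorem, almost every $t\in\pi_uF$ lies in such an intersection for every $l$. The corresponding slice has star dimension at least $\log N/\log m$. The reverse inequality holds for all slices of carpets with no empty row, by \cite[Proposition 2.4]{AW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dio}]
It suffices to exclude Case 2 of Claim \ref{key} for large $W$, in the system used for Part (1). Choose $Q>3Q_0$. In Case 2, \eqref{eq:rel} gives $|u(v/w)m^{-j}n^{j'}-1|\le2^{-5L^Q}$ with $cW\le j,j'\le W$. The height of $v/w$ is at most $2^{4L}$, and $\log W\le L$. So the hypothesis forces $uv/w=m^jn^{-j'}$, and $u$ is rational. Comparing heights gives $cW\le4L+C(u)$. This contradicts $L\le W^{1/2}$.
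\end{proof}

\end{document}
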